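\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Capillary waves with concentrated vorticity]
{No pure capillary solitary wave on deep water carries a concentrated vortex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solitary waves on deep water can carry a submerged vortex when gravity and
surface tension act together. We prove that this is impossible without
gravity. No pure capillary solitary wave with a non-overhanging surface of
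finite energy carries a single point vortex, whatever its speed, circulation
and amplitude. The same holds for every vortex core of one sign whose radius is
at most an absolute constant times its distance to the surface. No symmetry,
smallness or pointwise decay rate is assumed. The proof continues the unit
tangent of the surface into the fluid as a meromorphic function and derives a
sum rule for its poles, which a concentrated vortex cannot satisfy. For pure
gravity waves with vorticity of one sign, we exclude all non-overhanging
solitary waves that stay below the stagnation height. Finally, we find an
explicit family of wave-free capillary flows past a vortex held in place by a
force. This force can be arbitrarily small relative to the Kutta--Joukowski
lift, so the equilibrium condition on the vortex cannot be dropped.
\end{abstract}

\maketitle

\noindent\textbf{Keywords.} Solitary water waves; surface tension; point
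vortices; concentrated vorticity; nonexistence; Riccati equation.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 76B25; Secondary 76B45, 76B47, 35R35.

\tableofcontents

\section{Introduction}

This paper determines whether a concentrated vortex can travel beneath a
solitary wave on deep water when surface tension is the only restoring force.
The answer is negative at every speed and amplitude.

We consider a two-dimensional ideal fluid of unit density and identify the
plane with $\C$. In a frame moving with the wave, the fluid occupies a domain
$\Omega$ of infinite depth below a free surface $S$. Its velocity $u$ is
divergence free, is tangent to $S$, and tends to $(W,0)$ at infinity, where
$W>0$. The vorticity $\omega=\partial_1u_2-\partial_2u_1$ is a finite signed
measure with compact support in $\Omega$. The complex velocity $U=u_1-\ii u_2$
is therefore holomorphic off $\operatorname{supp}\omega$. Bernoulli's condition
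reads
\begin{equation}\label{bern}
\frac12|U|^2+g\Im z+\sigma\kappa=\frac{W^2}{2}\qquad\text{on }S.
\end{equation}
Here $g\ge0$ is the gravitational acceleration, $\sigma\ge0$ is the surface
tension, and $\kappa$ is the curvature, taken positive at a crest. The waves
are called \emph{pure capillary} if $g=0<\sigma$, and \emph{pure gravity} if
$\sigma=0<g$.

From the equations of motion inside the vortex we retain one consequence, the
balance of momentum. By Blasius' formula it takes the form
\begin{equation}\label{force}
\oint U^2\,dz=0,
\end{equation}
where the contour lies in $\Omega$ and surrounds $\operatorname{supp}\omega$.
Every steady Euler flow with locally finite energy satisfies \eqref{force}. For
a point vortex $\omega=\Gamma\delta_{z_0}$, the integral is $2\Gamma$ times the
regular part of $U$ at $z_0$, so \eqref{force} is the Helmholtz--Kirchhoff
condition.

For irrotational flows the role of the two restoring forces is well understood.
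Periodic pure capillary waves are given by Crapper's formula \cite{Crapper}, and
solitary waves exist when both forces are present \cite{IK}. Hur \cite{Hur}
excluded pure gravity solitary waves under a decay assumption. Ifrim and Tataru
\cite{IT} then proved that deep water carries neither pure gravity nor pure
capillary solitary waves, and the capillary result was extended to finite depth
in \cite{IPTT}. Vorticity can change the answer: pure capillary solitary waves
do exist on currents of constant vorticity; see \cite{HLTZ} and the references
there.

The theory of deep-water solitary waves with localized vorticity begins with
Shatah, Walsh, and Zeng \cite{SWZ}, who constructed waves carrying a weak point
vortex or a small patch. Du and Zou \cite{DZ} obtained slow waves with a point
vortex or a smooth core of any prescribed circulation. Both constructions need
$g>0$ and $\sigma>0$. Finite depth is treated in \cite{Varholm,CVWW,SWZh}, and
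perturbations of Crapper's waves by concentrated vorticity in \cite{CDI}. Chen,
Walsh, and Wheeler \cite{CWW} asked for a classification of the regimes that
admit deep-water solitary waves. Assuming $g>0$ and algebraic decay, they
excluded waves of pure elevation or depression with localized vorticity. To our
knowledge, it has remained open whether the theorems of Ifrim and Tataru
survive the addition of even one point vortex.

When $g=0$, the surface resonates with the stream at the wavenumber
$W^2/\sigma$. One therefore expects a vortex to radiate, as it does in the
numerical and asymptotic studies of gravity flows in \cite{Forbes,ST}. This
expectation is not a proof, since nonlinear effects may cancel the radiation.
Theorem~\ref{thm4} shows that such a cancellation really occurs, for vortices
that are arbitrarily close to equilibrium.

Our argument writes Bernoulli's condition as a Riccati equation for the unit
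tangent. This device comes from the work of Tanveer \cite{Tanveer}, Crowdy
\cite{Crowdy99,Crowdy00}, and Wegmann and Crowdy \cite{WC} on capillary bubbles
and drops; see also \cite{KSV,KTC}. For a solitary wave the equation has an
irregular singular point on the free surface, at infinity. We show that finite
surface energy forces the tangent to be single-valued around that point, and
hence around the vortex. Its poles all have residues of the same type, and a
contour integral expresses the sum of their depths through the local behavior
at the vortex. For a concentrated vortex the resulting value is negative, which
is absurd.

\subsection{Main results}

Let $\Pi_-=\{\zeta\in\C:\Im\zeta<0\}$. We work in the following class.

\begin{definition}\label{def}
A \emph{solitary wave} is a flow as above that satisfies \eqref{bern} and
\eqref{force} and has the following regularity. The domain is
$\Omega=Z(\Pi_-)$, where $Z$ is conformal and extends to an injective $C^1$ map
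of $\overline{\Pi_-}$ with
\begin{equation}\label{class}
Z'\ne0,\qquad Z'(\zeta)\to1\ \text{ as }|\zeta|\to\infty,\qquad
Z'-1\in L^2(\R).
\end{equation}
The velocity is locally integrable and is continuous up to $S=Z(\R)$. If
$\sigma>0$, the tangent angle $\theta=\arg Z'$ is $C^1$ on $\R$. The wave is
\emph{non-overhanging} if $\Re Z'\ge0$ on $\R$.
\end{definition}

The $L^2$ condition in \eqref{class} expresses that the surface energy is
finite. The height of the surface is not assumed to be bounded.

\smallskip
\noindent\textit{Point vortices.}
With our orientation, a vortex below a flat rigid lid is in equilibrium only if
its circulation is positive. This is also the sign of the waves in
\cite{SWZ,DZ}. For this sign we need no geometric restriction.

\begin{theorem}[No pure capillary wave with a point vortex]\label{thm1}
Let $g=0$, and let $\sigma,W>0$ be arbitrary.
\begin{enumerate}
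\item[(i)] There is no solitary wave with $\omega=\Gamma\delta_{z_0}$ and
$\Gamma>0$.
\item[(ii)] There is no non-overhanging solitary wave with
$\omega=\Gamma\delta_{z_0}$ and $\Gamma<0$.
\end{enumerate}
\end{theorem}

\noindent\textit{Concentrated cores.}
Let $M\ge1$ and $\varepsilon>0$. We call $\omega$
\emph{$(\varepsilon,M)$-concentrated} if its circulation
$\Gamma:=\omega(\Omega)$ is nonzero and, for some $z_0\in\Omega$,
\[
|\omega|(\Omega)\le M|\Gamma|,\qquad
\operatorname{supp}\omega\subset
\{z:|z-z_0|\le\varepsilon\operatorname{dist}(z_0,S)\}.
\]
The case $M=1$ is that of vorticity of one sign.

\begin{theorem}[No pure capillary wave with a concentrated core]\label{thm2}
For every $M\ge1$ there is $\varepsilon_0(M)>0$ such that no non-overhanging
pure capillary solitary wave has $(\varepsilon_0(M),M)$-concentrated vorticity.
The constant does not depend on $\sigma$, $W$, or $\Gamma$.
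\end{theorem}

Nothing is assumed about the internal structure of the core. The theorem
applies to vortex patches and smooth cores with any vorticity law. It also
applies to hollow vortices, whose boundary is a vortex sheet once $u$ is
extended by zero.

\smallskip
\noindent\textit{Surface stagnation and gravity waves.}
The next result holds for all values of $g$ and $\sigma$. It fixes the sign of
the circulation in the two preceding theorems and has a direct consequence for
gravity waves.

\begin{theorem}[Flow reversal]\label{thm3}
There is an absolute constant $c_0>0$ with the following property. Consider a
non-overhanging solitary wave whose vorticity is either nonzero and of one
sign, or $(c_0/M,M)$-concentrated for some $M\ge1$.
\begin{enumerate}
\item[(i)] The circulation is positive, and $S$ contains at least two
stagnation points.
\item[(ii)] If $\sigma=0<g$, then $S$ reaches the height $W^2/(2g)$.
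\end{enumerate}
\end{theorem}

Part (ii) extends the nonexistence of pure gravity solitary waves to vorticity
of one sign, at every speed, under the customary hypothesis that the surface is
free of stagnation. The analogue of part (i) for vortex dipoles with a rigid
symmetry axis is due to Choi, Jeong, and Sim \cite{CJS1,CJS2}.

\smallskip
\noindent\textit{Flows past a fixed vortex.}
If \eqref{force} is omitted, the vortex is held in place by an external force.
The conclusion of Theorem~\ref{thm1} then fails.

\begin{theorem}[Explicit wave-free flows]\label{thm4}
Let $g=0$, $W=1$, and $\sigma=\frac12$. For $3-2\sqrt2<\tau<1$ set
\[
a=\frac{1-\tau}{2\tau(1+\tau)},\qquad b=\tau a,\qquad
\Gamma=\frac{\pi(a+b)^2}{a},\qquad
Z'(\zeta)=\left(\frac{\zeta-\ii b}{\zeta-\ii a}\right)^2 .
\]
The flow in $Z(\Pi_-)$ with a point vortex of circulation $\Gamma$ at
$Z(-\ii a)$ is non-overhanging and satisfies every requirement of
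Definition~\ref{def} except \eqref{force}. Instead,
\[
\frac1{W\Gamma}\oint U^2\,dz=\frac{4(1-\tau)}{(1+\tau)^2}.
\]
\end{theorem}

The values of $W$ and $\sigma$ are a choice of units. The relative force tends
to zero as $\tau\to1$, but never vanishes.

Two cases of the single-vortex problem are not decided here: overhanging pure
capillary waves with negative circulation, and pure gravity waves that overhang
or reach the stagnation height. Theorems~\ref{thm1} and~\ref{thm2} make no
claim about several separated vortices.

\subsection{Notation and conventions}
\begin{itemize}
\item The boundary coordinate in $\overline{\Pi_-}$ is $x\in\R$. Contours are
oriented counterclockwise, and $f^*(\zeta):=\overline{f(\bar\zeta)}$.
\item We write $\tilde\omega$ for the push-forward of $\omega$ under $Z^{-1}$,
and $\cC$ for a circle in $\Pi_-$ surrounding its support.
\item In Sections~\ref{sec3}--\ref{sec5} we have $g=0$. Lengths are measured in
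units of $2\sigma/W^2$ and velocities in units of $W$, so that $W=1$ and
$\sigma=\frac12$. In these units we put $\gamma:=\Gamma/(2\pi)$. In the
original units, $\gamma=\Gamma W/(4\pi\sigma)$ is a Weber number.
\end{itemize}

\subsection{Organization of the paper}
Section~\ref{sec2} gives the conformal formulation and proves
Theorem~\ref{thm3}. Section~\ref{sec3} continues the tangent into the fluid and
establishes the sum rule. Section~\ref{sec4} applies it to point vortices and
concentrated cores, proving Theorems~\ref{thm1} and~\ref{thm2}.
Section~\ref{sec5} verifies the explicit flows.

\section{Conformal reduction and flow reversal}\label{sec2}

We transfer the problem to the lower half-plane. The momentum balance then
becomes an integral identity on the real line.

\subsection{The equations in conformal coordinates}

Set $q:=(U\circ Z)Z'$.

\begin{lemma}\label{lem:q}
The function $q$ is given by
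\begin{equation}\label{q}
q(\zeta)=W+\frac1{2\pi\ii}\int
\left(\frac1{\zeta-\xi}-\frac1{\zeta-\bar\xi}\right)d\tilde\omega(\xi).
\end{equation}
Conditions \eqref{bern} and \eqref{force} become
\begin{equation}\label{conf}
\frac{q^2}{2|Z'|^2}+g\Im Z-\sigma\frac{\theta_x}{|Z'|}=\frac{W^2}2
\quad\text{on }\R,\qquad\quad
\oint_{\cC}\frac{q^2}{Z'}\,d\zeta=0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\partial_{\bar z}U=-\frac\ii2\omega$, and hence
$\partial_{\bar\zeta}q=-\frac\ii2\tilde\omega$. Since $u$ is tangent to $S$,
the function $q$ is real on $\R$. The difference of the two sides of \eqref{q}
is therefore holomorphic in $\Pi_-$, real on $\R$, and tends to zero at
infinity. It vanishes by reflection and Liouville's theorem. Finally,
\eqref{conf} follows from $\kappa=-\theta_x/|Z'|$ and
$U^2dz=q^2d\zeta/Z'$.
\end{proof}

For a symmetric point-vortex wave, \eqref{conf} is the system of Du and Zou
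\cite[Lemmas 2.2 and 2.3]{DZ}. Formula \eqref{q} shows that
$q-W=O(|\zeta|^{-2})$ at infinity and that
\begin{equation}\label{qreal}
W-q(x)=\frac1\pi\int\frac{|\Im\xi|}{|x-\xi|^2}\,d\tilde\omega(\xi),
\qquad x\in\R.
\end{equation}

\subsection{The momentum identity}

\begin{lemma}\label{lem:rev}
Suppose that a solitary wave is non-overhanging and that $q-W$ has no zero on
$\R$. Then $q<W$ on $\R$ and $\min_\R q<-W$.
\end{lemma}

\begin{proof}
The function $(q^2-W^2)/Z'$ is holomorphic in $\Pi_-$ outside $\cC$ and is
$O(|\zeta|^{-2})$ at infinity. Its integral over $\cC$ vanishes by
\eqref{conf}. Cauchy's theorem gives
\[
\int_\R(q^2-W^2)\Re\frac1{Z'}\,dx=0 .
\]
The weight $\Re(1/Z')$ is nonnegative, and it is positive for large $|x|$. If
$q>W$ everywhere, the integral is positive. If $-W\le q<W$ everywhere, it is
negative. Both cases are impossible.
\end{proof}

For concentrated vorticity we translate $\zeta$ horizontally so that
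$Z(-\ii a)=z_0$ with $a>0$.

\begin{lemma}\label{lem:conc}
There is an absolute constant $c_0>0$ such that the following holds. If a
non-overhanging solitary wave has $(\varepsilon,M)$-concentrated vorticity with
$M\varepsilon\le c_0$, then
\[
\operatorname{supp}\tilde\omega\subset\{|\zeta+\ii a|\le4\varepsilon a\},
\qquad \min_\R q<-W,\qquad 0<\pi Wa<\Gamma .
\]
\end{lemma}

\begin{proof}
Apply Schwarz's lemma to $(Z^{-1}+\ii a)/(Z^{-1}-\ii a)$ on the disc with
center $z_0$ and radius $\operatorname{dist}(z_0,S)$. On the support of
$\tilde\omega$ this gives
$|\xi+\ii a|\le\varepsilon(|\xi+\ii a|+2a)$, which proves the first assertion
when $\varepsilon\le\frac12$. For such $\xi$, the kernel in \eqref{qreal}
equals $(1+O(\varepsilon))\,a/(x^2+a^2)$, uniformly in $x$. Hence, if $c_0$ is
small,
\[
W-q(x)=\frac{\Gamma a}{\pi(x^2+a^2)}\,(1+e(x)),\qquad |e(x)|\le\frac12 .
\]
Lemma~\ref{lem:rev} now gives $\Gamma>0$, $\min q<-W$, and
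$2W<3\Gamma/(2\pi a)$.
\end{proof}

If $\omega$ is nonzero and of one sign, then \eqref{qreal} shows that
Lemma~\ref{lem:rev} applies and that $\omega\ge0$. Thus under either hypothesis
of Theorem~\ref{thm3} we have $\Gamma>0$ and $\min q<0$. Since
$q(\pm\infty)=W$, the function $q$ has at least two real zeros. If $\sigma=0$,
then \eqref{conf} gives $g\Im Z=W^2/2$ at each of them. This proves
Theorem~\ref{thm3}, and with it Theorem~\ref{thm1}(ii).

\section{Analytic continuation of the capillary condition}\label{sec3}

In this section we fix a pure capillary solitary wave, in the units $W=1$ and
$\sigma=\frac12$. The surface may overhang, and the vorticity is arbitrary. Let
$\Delta\subset\Pi_-$ be a closed disc, possibly a single point, that contains
the support of $\tilde\omega$. All circles $\cC$ surround $\Delta$.

\subsection{The Riccati equation}

On $\R$ define
\[
m:=e^{-\ii\theta},\qquad \rho:=Z'm=|Z'| .
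\]
By \eqref{class}, $m-1\in L^2(\R)$ and $m\to1$ at infinity. Bernoulli's
condition in \eqref{conf} reads
\begin{equation}\label{theta}
\theta_x=\frac{q^2}{\rho}-\rho .
\end{equation}
Multiplying by $-\ii m$ and using $\rho=Z'm$, we obtain
\begin{equation}\label{ric}
m'=\ii\left(Z'm^2-\frac{q^2}{Z'}\right).
\end{equation}
The coefficients of this equation are continuous on
$\overline{\Pi_-}\setminus\Delta$ and holomorphic in the interior.

We first take the Cauchy projection of \eqref{ric}, as in the derivation of the
Babenko equation in \cite{IT}.

\begin{lemma}\label{lem:cauchy}
For $\Im\zeta>0$,
\begin{equation}\label{cauchy}
(Z')^*(\zeta)=1+\frac1{2\pi\ii}\oint_\cC\frac{q(\xi)^2}{Z'(\xi)}
\frac{d\xi}{\zeta-\xi}+E(\zeta),\qquad |E(\zeta)|\le\frac1{\Im\zeta}.
\end{equation}
Moreover, $Z'(\zeta)-1=O(|\Im\zeta|^{-3/2})$ as $\Im\zeta\to-\infty$.
\end{lemma}

\begin{proof}
On $\R$ we have $Z'm^2=\overline{Z'}$, so \eqref{ric} can be written as
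\[
(Z')^*-1=\left(\frac{q^2}{Z'}-1\right)-\ii m' .
\]
Multiply by $(2\pi\ii)^{-1}(x-\zeta)^{-1}$ and integrate over $\R$. On the left
we close the contour in the upper half-plane. In the first term on the right we
close it in $\Pi_-$, and in the last term we integrate by parts. This gives
\eqref{cauchy} with
\[
E(\zeta)=-\frac1{2\pi}\int_\R\frac{m(x)-1}{(x-\zeta)^2}\,dx .
\]
The stated bound follows from $|m-1|\le2$. The Cauchy--Schwarz inequality also
gives $E=O((\Im\zeta)^{-3/2})$. By the force balance in \eqref{conf}, the
contour integral in \eqref{cauchy} is $O(|\zeta|^{-2})$.
\end{proof}

\subsection{The solution at infinity}

For $R>0$ let
\[
D:=\{\zeta\in\overline{\Pi_-}:\ |\Re\zeta|\ge R\ \text{ or }\ \Im\zeta\le-R\}.
\]
This set is connected and is invariant under downward translations. We take $R$
so large that $D\cap\Delta=\emptyset$.

\begin{lemma}\label{lem:jost}
If $R$ is large, then \eqref{ric} has a solution $m_0$ that is continuous on
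$D$, holomorphic in its interior, and satisfies
\[
m_0\to1\ \text{ as }|\zeta|\to\infty,\qquad
m_0-1=O(|\Im\zeta|^{-3/2}),\qquad m_0-1\in L^2(\R\cap D).
\]
\end{lemma}

\begin{proof}
Put $f:=Z'-q^2/Z'$. For $\delta=m_0-1$ the equation is
\[
\delta'=2\ii\delta+N(\zeta,\delta),\qquad
N:=\ii\left(f+2(Z'-1)\delta+Z'\delta^2\right).
\]
Choose $R$ so that $|f|\le\frac18$ and $|Z'-1|\le\frac18$ on $D$. For
$|\delta|\le\frac18$ we then have $|N|\le|f|+|\delta|/2$ and
$|\partial_\delta N|\le1$. Consider the integral equation
\[
\delta(\zeta)=\ii\int_0^\infty e^{-2s}
N\bigl(\zeta-\ii s,\delta(\zeta-\ii s)\bigr)\,ds .
\]
Its right-hand side is a contraction on the set of functions that are
continuous on $D$, holomorphic in the interior, and bounded by $\frac18$.
Differentiation in the vertical direction shows that the fixed point solves the
differential equation in the interior. By continuity it also does so on
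$\R\cap D$.

We have $|\delta|\le T|f|+T|\delta|$, where
$Th(\zeta):=\int_0^\infty e^{-2s}h(\zeta-\ii s)\,ds$. Summing the Neumann series
gives
\begin{equation}\label{delta}
|\delta(\zeta)|\le\int_0^\infty e^{-s}|f(\zeta-\ii s)|\,ds .
\end{equation}
On $D$ we have $|f|\le C(|Z'-1|+|\zeta|^{-2})$. The first two assertions
follow from \eqref{delta}, \eqref{class}, and Lemma~\ref{lem:cauchy}. The
bounded function $Z'-1$ is the Poisson integral of its boundary values, so its
$L^2$ norms on horizontal lines are uniformly bounded. Minkowski's inequality
in \eqref{delta} gives the last assertion.
\end{proof}

The absence of radiation enters through the next lemma.

\begin{lemma}\label{lem:match}
We have $m=m_0$ on $\R\cap D$.
\end{lemma}

\begin{proof}
We treat $[R,\infty)$; the other half-line is handled in the same way. The
difference $d:=m-m_0$ belongs to $L^2(R,\infty)$ and satisfies
\[
d'=\ii Z'(m+m_0)d=2\ii\rho d-\ii Z'd^2 .
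\]
Suppose that $d\not\equiv0$. Then $d$ has no zero, and $h:=1/d$ solves
$h'+2\ii\rho h=\ii Z'$. In terms of the arclength $s(x):=\int_R^x\rho$, this
says
\[
(e^{2\ii s}h)'=\ii e^{2\ii s}s'+\ii e^{2\ii s}(Z'-\rho).
\]
The first term on the right has a bounded primitive, and the second is in
$L^2$. Hence $|h(x)|\le C\sqrt x$ for large $x$. Then $|d(x)|^2\ge C^{-2}/x$,
which contradicts $d\in L^2$.
\end{proof}

\subsection{Meromorphic continuation}

\begin{proposition}\label{prop:mero}
The function $m$ extends to a single-valued meromorphic solution of
\eqref{ric} in $\Pi_-\setminus\Delta$, which is continuous up to $\R$ and
equals $m_0$ on $D$. The corresponding extension of $\rho=Z'm$ has the form
$\rho=\ii y'/y$, where $y$ is a nonzero, possibly multivalued, solution of
\begin{equation}\label{lin}
y''-\frac{Z''}{Z'}\,y'+q^2y=0 .
\end{equation}
All poles of $\rho$ are simple with residue $\ii$, and only finitely many lie
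outside any circle $\cC$.
\end{proposition}

\begin{proof}
Consider the linear system
\[
y'=-\ii Z'w,\qquad w'=-\ii\,\frac{q^2}{Z'}\,y .
\]
Its solutions continue along every path in $\Pi_-\setminus\Delta$. They extend
continuously to $\R$ and solve the system there, since the coefficients are
continuous up to $\R$. The quotient $w/y$ solves \eqref{ric}. Conversely, a
finite solution of \eqref{ric} along a path equals $w/y$, with
$y=\exp(-\ii\int Z'm\,d\zeta)\ne0$.

Take the solution with $(y,w)=(1,m(0))$ at $\zeta=0$. The fundamental group of
$\overline{\Pi_-}\setminus\Delta$ is generated by the boundary of the rectangle
$[-R,R]\times[-R,0]$. Equation \eqref{ric} has the solution $m$ on the top side
and the solution $m_0$ on the other three sides. By Lemma~\ref{lem:match} they
agree at $\pm R$. Thus, after one circuit, $(y,w)$ returns to a multiple of
itself, and $w/y$ is single-valued. This quotient equals $m$ on $\R$ and $m_0$
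on $D$.

The first equation of the system gives $\rho=\ii y'/y$, and elimination of $w$
gives \eqref{lin}. The zeros of $y$ are simple, so the poles of $\rho$ have
residue $\ii$. They are isolated in $\Pi_-\setminus\Delta$, and there are none
in $D$ or near $\R$. This proves the last assertion.
\end{proof}

\subsection{The sum rule}

\begin{proposition}\label{prop:sum}
Suppose that $y$ has no zero on $\cC$, and let $\zeta_1,\dots,\zeta_k$ be the
poles of $\rho$ in $\Pi_-$ outside $\cC$. Then
\begin{equation}\label{sum}
\sum_{j=1}^k|\Im\zeta_j|+\frac1{2\pi}\int|\Im\xi|\,d\tilde\omega(\xi)
=\Im\left(\frac1{2\pi\ii}\oint_\cC\zeta\,\frac{y'}{y}\,d\zeta\right).
\end{equation}
\end{proposition}

\begin{proof}
The function $v:=\rho-q$ is real on $\R$ and tends to zero at infinity. By
Schwarz reflection it is holomorphic in a full neighborhood of infinity.
Equation \eqref{ric} gives
\[
v=-\frac{\ii Z'm'}{\rho+q}.
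\]
Lemma~\ref{lem:jost} and Cauchy's estimate on the disc $|\zeta+\ii t|\le t/2$
yield $m'(-\ii t)=O(t^{-5/2})$ as $t\to\infty$. Hence $v(-\ii t)=O(t^{-5/2})$.
The first two Laurent coefficients of $v$ at infinity must therefore vanish,
and $v=O(|\zeta|^{-3})$.

We may now apply the residue theorem to $\zeta v$ in $\Pi_-$. Since
$\oint_\cC\zeta q\,d\zeta=\int\xi\,d\tilde\omega$ by \eqref{q}, we obtain
\[
\int_\R xv(x)\,dx=2\pi\sum_{j=1}^k\zeta_j+\int\xi\,d\tilde\omega(\xi)
-\ii\oint_\cC\zeta\,\frac{y'}y\,d\zeta .
\]
The left-hand side is real. Taking imaginary parts gives \eqref{sum}.
\end{proof}

\section{Nonexistence of pure capillary waves}\label{sec4}

We now evaluate the right-hand side of \eqref{sum} on small circles around the
vortex. For $\gamma>0$, let $\mu$ be the positive solution of
$\mu(\mu+1)=\gamma^2$. The contradiction will come from the inequality
\begin{equation}\label{gap}
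\mu<\gamma .
\end{equation}

\subsection{A point vortex}

Let $\tilde\omega=\Gamma\delta_{-\ii a}$ with $\Gamma>0$, and take
$\Delta=\{-\ii a\}$. By \eqref{q},
\[
q^2=-\frac{\gamma^2}{(\zeta+\ii a)^2}+O(|\zeta+\ii a|^{-1}).
\]
Thus $-\ii a$ is a regular singular point of \eqref{lin}, with exponents $-\mu$
and $1+\mu$. By the Frobenius expansion, there is $\nu\in\{-\mu,1+\mu\}$ such
that
\[
(\zeta+\ii a)\frac{y'}y\longrightarrow\nu\qquad\text{as }\zeta\to-\ii a .
\]
A logarithmic term, if present, is of lower order and does not affect this
limit. As $\cC$ shrinks to $-\ii a$, the right-hand side of \eqref{sum} tends
to $-\nu a\le\mu a$. The left-hand side is at least $\gamma a$. This
contradicts \eqref{gap}, and the proof of Theorem~\ref{thm1} is complete.

\subsection{Rescaling of concentrated cores}

Suppose that Theorem~\ref{thm2} fails for some $M$. Then there are
non-overhanging pure capillary waves with $(\varepsilon_n,M)$-concentrated
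vorticity, where $0<\varepsilon_n\to0$. We express each wave in the units
$W=1$, $\sigma=\frac12$. By Lemma~\ref{lem:conc}, $0<a_n<2\gamma_n$ for large
$n$. Define
\[
\lambda_n:=\frac{a_n}{\gamma_n},\qquad
F_n(\zeta):=\lambda_nZ_n'(a_n\zeta),\qquad
Q_n(\zeta):=\lambda_nq_n(a_n\zeta).
\]
After passing to a subsequence, $\lambda_n\to\lambda\in[0,2]$ and
$\gamma_n\to\gamma\in[0,\infty]$. Formula \eqref{q} becomes
\begin{equation}\label{Qn}
Q_n(\zeta)=\lambda_n-\ii\int
\left(\frac1{\zeta-\xi}-\frac1{\zeta-\bar\xi}\right)d\varpi_n(\xi).
\end{equation}
The real measure $\varpi_n$ has mass one, total variation at most $M$, and
support in $\{|\xi+\ii|\le4\varepsilon_n\}$.

Since the waves do not overhang, $\Re F_n>0$ in $\Pi_-$ by the maximum
principle. The Schwarz--Pick lemma gives
\begin{equation}\label{pick}
\left|\frac{F_n'(\zeta)}{F_n(\zeta)}\right|\le\frac1{|\Im\zeta|}
\qquad\text{in }\Pi_- .
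\end{equation}
We exclude finite and infinite values of $\gamma$ separately.

\subsection{Bounded Weber numbers}

\begin{lemma}\label{lem:finite}
The limit $\gamma$ is not finite.
\end{lemma}

\begin{proof}
Suppose that $\gamma<\infty$. Let $y_n$ be given by
Proposition~\ref{prop:mero}, with
$\Delta=\{|\zeta+\ii a_n|\le4\varepsilon_na_n\}$. We work at a scale between
the size of the core and its depth, and set
\[
\phi_n(X):=y_n\bigl(a_n(-\ii+\sqrt{\varepsilon_n}X)\bigr),\qquad
4\sqrt{\varepsilon_n}<|X|<\varepsilon_n^{-1/2}.
\]
Equation \eqref{lin} becomes
\begin{equation}\label{inner}
\phi_n''-p_n\phi_n'+\gamma_n^2c_n\phi_n=0,
\end{equation}
where $p_n=\sqrt{\varepsilon_n}F_n'/F_n$ and $c_n=\varepsilon_nQ_n^2$ are
evaluated at $-\ii+\sqrt{\varepsilon_n}X$. The function $p_n$ is holomorphic in
the whole disc $|X|<\varepsilon_n^{-1/2}$, and $p_n\to0$ locally uniformly by
\eqref{pick}. By \eqref{Qn}, $c_n\to-X^{-2}$ locally uniformly in
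$\C\setminus\{0\}$.

Normalize $|\phi_n(1)|+|\phi_n'(1)|=1$. Along a subsequence, $\phi_n$ converges
locally uniformly on the universal cover of $\C\setminus\{0\}$ to a nonzero
solution $\phi$ of
\[
X^2\phi''=\gamma^2\phi .
\]
Let $r>0$ be such that $\phi(re^{\ii t})\ne0$ for $0\le t\le2\pi$. Integrating
along this path, define
\[
J_n(\psi):=\Re\left(\frac1{2\pi\ii}\int_{|X|=r}
\bigl(1+\ii\sqrt{\varepsilon_n}X\bigr)\frac{\psi'}{\psi}\,dX\right).
\]
Apply \eqref{sum} on the corresponding circle, discard the nonnegative sum, and
divide by $a_n$. For large $n$ this gives
\begin{equation}\label{ineq}
\gamma_n(1-4M\varepsilon_n)+J_n(\phi_n)\le0 .
\end{equation}

If $\gamma>0$, then $\phi=AX^{-\mu}+BX^{1+\mu}$. As $r\to0$, the quotient
$X\phi'/\phi$ tends uniformly on the path to $-\mu$ or to $1+\mu$. By
\eqref{gap} we can fix $r$ so that its real part exceeds $-(\mu+\gamma)/2$.
Letting $n\to\infty$ in \eqref{ineq} gives $\gamma\le(\mu+\gamma)/2$, contrary
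to \eqref{gap}.

If $\gamma=0$, then $\phi=A+BX$, and we fix any admissible $r$. Let $\psi_n$
solve $\psi_n''=p_n\psi_n'$ with the same value and derivative as $\phi_n$ at
$X=r$. Gronwall's inequality and \eqref{inner} show that $\phi_n-\psi_n$ and
its derivative are $O(\gamma_n^2)$ along the path. Hence
$J_n(\phi_n)=J_n(\psi_n)+O(\gamma_n^2)$. The function $\psi_n$ is holomorphic
in the disc $|X|\le r$. Summing over its zeros $X_j$ there, we find
\[
J_n(\psi_n)=\sum_j\Re\bigl(1+\ii\sqrt{\varepsilon_n}X_j\bigr)\ge0
\]
for large $n$. Now \eqref{ineq} gives $\gamma_n=O(\gamma_n^2)$, which is
impossible because $0<\gamma_n\to0$.
\end{proof}

\subsection{Large Weber numbers}

When $\gamma_n\to\infty$, the capillary term in \eqref{cauchy} disappears and
the limit of $F_n$ can be computed.

\begin{lemma}\label{lem:infinite}
The limit $\gamma$ is not infinite.
\end{lemma}

\begin{proof}
Suppose that $\gamma=\infty$. Put $\alpha_n:=F_n(-\ii)$ and
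$G_n:=F_n/\alpha_n$. By \eqref{pick}, a subsequence of $G_n$ converges locally
uniformly in $\Pi_-$ to a function $G$ without zeros. It satisfies $G(-\ii)=1$
and $|G'/G|\le1/|\Im\zeta|$. By \eqref{Qn},
\[
Q_n\longrightarrow Q:=\lambda-\frac{\ii}{\zeta+\ii}+\frac{\ii}{\zeta-\ii}
\]
locally uniformly away from $\pm\ii$. Near $-\ii$,
\[
\frac{Q^2}{G}=-\frac1{(\zeta+\ii)^2}
+\frac{G'(-\ii)-\ii(2\lambda-1)}{\zeta+\ii}+O(1).
\]
The force balance on the circle $|\zeta+\ii|=\frac12$ passes to the limit, so
\begin{equation}\label{drift}
G'(-\ii)=\ii(2\lambda-1).
\end{equation}
We use the same circle in the rescaled form of \eqref{cauchy}. For each fixed
$\zeta$ with $\Im\zeta>0$, this yields
\begin{equation}\label{limit}
F_n^*(\zeta)=\lambda_n-\frac1{\alpha_n}
\left(\frac1{(\zeta+\ii)^2}+o(1)\right)+O(\gamma_n^{-1}).
\end{equation}
At $\zeta=\ii$ it reads
$\bar\alpha_n=\lambda_n+(1+o(1))/(4\alpha_n)+o(1)$. Thus $|\alpha_n|$ is
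bounded above and away from zero, and we may assume $\alpha_n\to\alpha\ne0$.
Passing to the limit in \eqref{limit} gives
\[
\alpha G(\zeta)=\lambda-\frac1{\bar\alpha(\zeta-\ii)^2}\qquad\text{in }\Pi_- .
\]
Evaluating this identity and its derivative at $-\ii$, and using
\eqref{drift}, we obtain
\[
1=\frac\lambda\alpha+\frac1{4|\alpha|^2},\qquad
\frac1{4|\alpha|^2}=1-2\lambda .
\]
Hence $\lambda/\alpha=2\lambda$. If $\lambda>0$, then $\alpha=\frac12$, and the
second equation forces $\lambda=0$. So $\lambda=0$, and $G$ is a constant
multiple of $(\zeta-\ii)^{-2}$. But then
\[
\left|\frac{G'(-\ii t)}{G(-\ii t)}\right|=\frac2{t+1}>\frac1t
\qquad\text{for }t>1,
\]
contrary to the bound on $G'/G$.
\end{proof}

Lemmas~\ref{lem:finite} and~\ref{lem:infinite} leave no possible value for
$\gamma$. This proves Theorem~\ref{thm2}.

\section{Wave-free flows past a fixed vortex}\label{sec5}

We finally verify Theorem~\ref{thm4}. The definitions of $a$ and $b$ give
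\begin{equation}\label{ab}
a-b=2b(a+b).
\end{equation}
The function $Z'$ satisfies \eqref{class}, and on $\R$ we have
\[
\rho=\frac{x^2+b^2}{x^2+a^2},\qquad
\theta=2\arctan\frac{(a-b)x}{x^2+ab},\qquad
\theta_x=\frac{2b}{x^2+b^2}-\frac{2a}{x^2+a^2}.
\]
The condition $\tau>3-2\sqrt2$ is equivalent to $a-b<2\sqrt{ab}$, which gives
$\sup|\theta|<\pi/2$. Thus $\Re Z'>0$ on $\overline{\Pi_-}$. Integration along
segments shows that $Z$ is injective, and the surface is a graph.

By \eqref{q},
\[
q(\zeta)=1-\frac{(a+b)^2}{\zeta^2+a^2}=\frac{\zeta^2-b(b+2a)}{\zeta^2+a^2}.
\]
Using \eqref{ab}, we compute
\[
(x^2+a^2)^2(\rho^2+\rho\theta_x)=(x^2+b^2)^2-2(a-b)x^2+2ab(a-b)
=\bigl(x^2-b(b+2a)\bigr)^2 .
\]
Hence $\rho^2+\rho\theta_x=q^2$, which is Bernoulli's condition \eqref{theta}.

To find the force, write
\[
\frac{q^2}{Z'}=\frac{h(\zeta)^2}{(\zeta+\ii a)^2},\qquad
h(\zeta):=\frac{\zeta^2-b(b+2a)}{\zeta-\ii b}.
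\]
We have $h(-\ii a)=-\ii(a+b)$ and $h'(-\ii a)=(a-b)/(a+b)$. Therefore
\[
\oint U^2\,dz=4\pi\ii\,h(-\ii a)h'(-\ii a)=4\pi(a-b).
\]
Division by $\Gamma=\pi(a+b)^2/a$ completes the proof of Theorem~\ref{thm4}.

These flows show where the force balance is used in Section~\ref{sec3}. For
them $m$ is rational, so the conclusion of Proposition~\ref{prop:mero} still
holds. However, $\rho-q=(a-b)/(\zeta^2+a^2)$ decays too slowly for the sum
rule. Correspondingly, the surface rises like $2(a-b)\log|x|$ at both ends.

\end{document}
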